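\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\re}{Re}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On the numerical index of Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, Mart\'in and Pay\'a asked in 2006 whether $\ell_p$ has the same numerical index as the plane $\ell_p^{(2)}$, and proposed a value for the latter. In the real case, we prove that the proposed value is correct for the plane, but that the index of $\ell_p^{(3)}$ is strictly smaller for every $1<p<\infty$, $p\neq2$. Thus the expected formula for the numerical index of $L_p$ is false. In the complex case, the proposed value fails already for the plane. We also show that the index of the complex space $\ell_p$ is $\frac12-\frac{|p-2|}{8\e}+o(|p-2|)$ as $p\to2$, and that this expansion does not hold in any fixed finite dimension.
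\end{abstract}

\maketitle

\section{Introduction}

Given a real or complex Banach space $X$, a \emph{state} is a pair $(x,x^*)\in X\times X^*$ with $\|x\|=\|x^*\|=x^*(x)=1$. Let $\Pi(X)$ be the set of states and $\mathcal L(X)$ the algebra of bounded operators on $X$. The \emph{numerical radius} of $T\in\mathcal L(X)$ and the \emph{numerical index} of $X$ are
\[
v(T)=\sup\{|x^*Tx| : (x,x^*)\in\Pi(X)\},\qquad
n(X)=\inf\{v(T) : \|T\|=1\}.
\]
General references are the book \cite{BD} and the survey \cite{KMP}.

This paper is about the numerical index of $L_p$ spaces for $1<p<\infty$, and we begin with what is known. J.~Duncan, C.~McGregor, J.~Pryce and A.~White \cite{DMPW} showed in 1970 that $L_1$ and $L_\infty$ spaces have index $1$. A Hilbert space of dimension at least two has index $0$ if it is real and $1/2$ if it is complex. For general $p$, the work of E.~Ed-Dari and M.~Khamsi \cite{E,EK} reduces the question to the $m$-dimensional spaces $\ell_p^{(m)}$. Namely, over either field,
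\begin{equation}\label{eq:reduction}
n(\ell_p^{(m+1)})\leq n(\ell_p^{(m)})\qquad\text{and}\qquad n(L_p(\mu))=n(\ell_p)=\inf_m n(\ell_p^{(m)})
\end{equation}
whenever $L_p(\mu)$ is infinite-dimensional (see \cite{MMPR} for arbitrary measures).

There are natural candidates for the worst operator. Let $q$ be the exponent conjugate to $p$. The rotation $(a,b)\mapsto(b,-a)$ on the real space $\ell_p^{(2)}$ and the shift $(a,b)\mapsto(0,a)$ on the complex one have norm one, and their numerical radii are, respectively,
\[
M_p=\max_{0\leq t\leq1}\frac{|t^{p-1}-t|}{1+t^p}\qquad\text{and}\qquad \kappa_p=\frac1{p^{1/p}q^{1/q}}.
\]
This led V.~Kadets, M.~Mart\'in and R.~Pay\'a to the following questions.

\begin{problem}[{\cite[Problems 2, 3 and 4]{KMP}}]\label{problem}
Do the following equalities hold for every $1<p<\infty$?
\begin{enumerate}
\item[(a)] $n(\ell_p^{(2)})=M_p$ in the real case.
\item[(b)] $n(\ell_p^{(2)})=\kappa_p$ in the complex case.
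\item[(c)] $n(\ell_p)=n(\ell_p^{(2)})$.
\end{enumerate}
\end{problem}

Positive answers would give the index of all $L_p$ spaces. The closest results that we know of are these. In the real case, M.~Mart\'in and J.~Mer\'i \cite{MM} obtained $n(\ell_p^{(2)})\geq\max\{2^{-1/p},2^{-1/q}\}M_p$. Equality (a) was proved by J.~Mer\'i and A.~Quero for $3/2\leq p\leq3$ \cite{MQ1}, by Monika and B.~Zheng on a slightly larger interval \cite{MZ}, and by Mer\'i and Quero for $6/5\leq p\leq6$ \cite{MQ2}. M.~Mart\'in, J.~Mer\'i and M.~Popov \cite{MMP1} showed that $n(L_p(\mu))\geq M_p/(12\e)$. In the complex case, every Banach space has index at least $1/\e$ \cite{G}, and $\kappa_p$ is the exact constant for a variant of the index of $L_p(\mu)$ in which the modulus is taken inside the integral \cite{MMP2}.

We answer the three questions: (a) is true, while (b) and (c) are false. The construction of the counterexamples resembles the perturbation argument by which S.~K.~Kim, H.~J.~Lee and M.~Mart\'in obtained the Bishop-Phelps-Bollob\'as property for numerical radius in $L_p$ spaces \cite[Proposition~3.1]{KLM}. They add to an operator a small perturbation tailored to an almost maximizing state, and show that the almost maximizing states of the sum stay close to that one. Their perturbation is as large as possible at the given state. We use perturbations which vanish at all the maximizing states. The localization of the states then shows that a perturbation of size $\delta$ raises the numerical radius by $O(\delta^2)$. For $p>2$ it can raise the norm by a multiple of $\delta^q$, which is much more.

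Section~\ref{sec:perturbation} sets up this argument and deduces that (b) fails for every $p\neq2$. In section~\ref{sec:real} we prove that the real spaces satisfy
\[
n(\ell_p^{(3)})<n(\ell_p^{(2)})=M_p\qquad(1<p<\infty,\ p\neq2).
\]
Section~\ref{sec:complex} treats the complex spaces. There we find an explicit lower bound for $n(L_p(\mu))$ and show that it is sharp to first order at $p=2$. We also show that (c) fails near $p=2$, and that it still fails if the plane is replaced by any fixed $\ell_p^{(m)}$. We do not obtain the exact value of $n(\ell_p)$.

We use the following notation. For a scalar $z$ we put $z^\#=|z|^{p-2}\bar z$, with $0^\#=0$, and we apply this pointwise to functions. The duality between $L_p(\mu)$ and $L_q(\mu)$ is the bilinear one, $\inner{f,g}=\int fg\,d\mu$. The states of $L_p(\mu)$ are the pairs $(x,x^\#)$ with $\|x\|_p=1$, so
\[
v(T)=\sup_{x\neq0}\frac{|\inner{Tx,x^\#}|}{\|x\|_p^p}.
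\]
Since $v(T^*)=v(T)$, we have $n(L_p(\mu))=n(L_q(\mu))$ and $M_p=M_q$; clearly $\kappa_p=\kappa_q$ as well. It is therefore enough to work with $p>2$.

\section{Perturbations which vanish at the maximizing states}\label{sec:perturbation}

As in \cite{KLM}, we compare what a state gains from the perturbation with what it loses by moving away from the maximizing states. The following condition expresses the balance that we need.

\begin{definition}
Let $T,R\in\mathcal L(X)$. We call $R$ \emph{negligible for $T$} if there is $C>0$ such that
\begin{equation}\label{eq:negligible}
|x^*Rx|^2\leq C\bigl(v(T)-|x^*Tx|\bigr)\qquad\bigl((x,x^*)\in\Pi(X)\bigr).
\end{equation}
\end{definition}

For instance, this holds if $x^*Rx=0$ at every maximizing state of $T$ and, in addition, every state at which $T$ misses its numerical radius by $d$ is within $O(\sqrt d)$ of a maximizing one.

\begin{proposition}\label{prop:perturbation}
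Let $2<p<\infty$, let $T\in\mathcal L(L_p(\mu))$ satisfy $\|T\|=1$ and $v(T)>0$, and let $R$ be negligible for $T$. Suppose that there is $g\in L_q(\mu)$ such that $\|g\|_q=\|T^*g\|_q=1$, $R^*g\neq0$, and $T^*g$ and $R^*g$ have disjoint supports. Then $n(L_p(\mu))<v(T)$.
\end{proposition}

\begin{proof}
Let $\delta>0$. Given a state $(x,x^*)$, put $d=v(T)-|x^*Tx|$. By \eqref{eq:negligible},
\[
|x^*(T+\delta R)x|\leq v(T)-d+\delta\sqrt{Cd}\leq v(T)+\frac{C\delta^2}{4}.
\]
Disjointness gives $\|T+\delta R\|\geq\|T^*g+\delta R^*g\|_q=(1+\delta^q\|R^*g\|_q^q)^{1/q}$. Hence
\[
n(L_p(\mu))\leq\frac{v(T)+C\delta^2/4}{(1+\delta^q\|R^*g\|_q^q)^{1/q}}.
\]
Since $q<2$ and $v(T)>0$, the right-hand side is less than $v(T)$ for small $\delta$.
\end{proof}

A first application is the negative answer to Problem~\ref{problem}(b).

\begin{corollary}
The complex space $\ell_p^{(2)}$ satisfies $n(\ell_p^{(2)})<\kappa_p$ for every $1<p<\infty$, $p\neq2$.
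\end{corollary}

\begin{proof}
Let $p>2$, $T(a,b)=(0,a)$ and $R(a,b)=((1-p)a,b)$. If $x=(a,b)$ has norm one and $u=|a|^p$, then
\[
|\inner{Tx,x^\#}|=h(u):=u^{1/p}(1-u)^{1/q}\qquad\text{and}\qquad\inner{Rx,x^\#}=1-pu.
\]
The function $h$ attains its maximum $\kappa_p$ only at $1/p$, and $h''(1/p)<0$. So $(1-pu)^2/(\kappa_p-h(u))$ extends continuously to $[0,1]$, and $R$ is negligible for $T$. For $g=(0,1)$ we have $T^*g=(1,0)$ and $R^*g=(0,1)$, so Proposition~\ref{prop:perturbation} applies.
\end{proof}

\section{Real $L_p$ spaces}\label{sec:real}

All spaces in this section are real. Its main result answers (a) and (c) of Problem~\ref{problem} for every $p\neq2$. For $p=2$ all the numbers involved are zero.

\begin{theorem}\label{thm:real}
Let $1<p<\infty$, $p\neq2$. Then $n(\ell_p^{(3)})<n(\ell_p^{(2)})=M_p$.
\end{theorem}

Together with \eqref{eq:reduction}, this determines when the expected formula is correct.

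\begin{corollary}
Let $1<p<\infty$, $p\neq2$. A nonzero space $L_p(\mu)$ has numerical index $M_p$ if and only if it is two-dimensional. In all higher dimensions, finite or infinite, the index is smaller than $M_p$.
\end{corollary}

Both halves of the theorem rest on a description of the maximizing states of the rotation. For the rest of the section we fix $p>2$ and write
\[
\Phi(a,b)=a^\#b-ab^\#,\qquad D(a,b)=M_p(|a|^p+|b|^p)-\Phi(a,b)\qquad(a,b\in\R).
\]
Then $\Phi(a,-b)=-\Phi(a,b)$ and $\Phi(-b,a)=\Phi(a,b)$. By the definition of $M_p$, we have $D\geq0$. Moreover, $D(0,b)>0$ for $b\neq0$.

\begin{lemma}\label{lem:t}
There is $t\in(0,1)$ such that the function $d(y)=D(1,y)$ vanishes exactly at $t$ and $-1/t$. Its second derivative is positive at both points. Moreover, $s=t^{p-1}$ satisfies
\begin{equation}\label{eq:ts}
M_p(1+ts)=t-s\qquad\text{and}\qquad t^2(t^2+s)^{p-1}\leq s(t+s)^{p-1}.
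\end{equation}
\end{lemma}

\begin{proof}
For $y\geq0$ we have $d(y)=M_p(1+y^p)-y+y^{p-1}$. This function is nonnegative, vanishes at some $t\in(0,1)$, and has $d''>0$ on $(0,\infty)$. So $t$ is its only zero in $[0,\infty)$, and $d'(t)=0$. For $y<0$ we have $d(y)=|y|^pd(-1/y)$, which gives the assertions about $-1/t$. The equality in \eqref{eq:ts} is just $d(t)=0$.

To get the inequality, put $r=t^{p-2}$. From $d'(t)=0$ we obtain $(p-1)r<1$. We claim that
\begin{equation}\label{eq:r}
(p-3)r\leq2t.
\end{equation}
This is clear if $p\leq3$, and it follows from $(p-1)r<1$ if $t\geq1/2$. In the remaining case, $(p-3)r/t=(p-3)t^{p-3}\leq(p-3)2^{-(p-3)}\leq1$. Now \eqref{eq:r} says that $r/(t+r)\leq2/(p-1)$. Therefore
\[
\log\frac{t^2+s}{t(t+s)}=\log\frac{1+r/t}{1+r}=\int_0^{\log(1/t)}\frac{r\e^u}{1+r\e^u}\,du
\leq\frac{r}{t+r}\log\frac1t\leq\frac{2}{p-1}\log\frac1t.
\]
Multiplying by $p-1$ and exponentiating gives the result.
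\end{proof}

We treat the plane first. The idea of testing an arbitrary operator only at the maximizing states of the rotation is due to Mer\'i and Quero \cite{MQ1,MQ2}, who estimate the norm by the Riesz-Thorin theorem. We estimate it instead at the vertices of the polytope which these tests define.

\begin{proposition}\label{prop:plane}
$n(\ell_p^{(2)})=M_p$.
\end{proposition}

\begin{proof}
The rotation shows that $n(\ell_p^{(2)})\leq M_p$. Let $T=(T_{ij})$ satisfy $v(T)\leq M_p$; we have to prove that $\|T\|\leq1$. With $t$ and $s$ as in Lemma~\ref{lem:t}, put
\begin{align*}
A&=T_{11}+tsT_{22},& A'&=tT_{12}+sT_{21},\\
B&=tsT_{11}+T_{22},& B'&=sT_{12}+tT_{21}.
\end{align*}
Since $0<s<t<1$, these are linear coordinates on the space of $2\times2$ matrices. We have $\inner{Tx,x^\#}=A\pm A'$ for $x=(1,\pm t)$, and $\inner{Tx,x^\#}=B\pm B'$ for $x=(t,\pm1)$. In all four cases $\|x\|_p^p=1+ts$, so \eqref{eq:ts} gives
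\[
|A|+|A'|\leq t-s\qquad\text{and}\qquad|B|+|B'|\leq t-s.
\]
By convexity of the norm, it is enough to show that every vertex $T$ of this polytope satisfies $\|T\|\leq1$. At a vertex, one of $A,A'$ is zero and the other has modulus $t-s$, and the same holds for $B,B'$.

If $A'=B'=0$, then $T$ is diagonal and its entries have modulus at most $(t-s)/(1-ts)\leq1$. If $A=B=0$, then $T$ is antidiagonal and its entries have modulus at most $(t-s)(t+s)/(t^2-s^2)=1$. The two remaining cases are exchanged by permuting the coordinates, so suppose that $A'=B=0$. Then
\[
\bigl(|T_{ij}|\bigr)=\frac1{t+s}\begin{pmatrix}k&s\\ t&kts\end{pmatrix},
\qquad\text{where}\quad k=\frac{t^2-s^2}{1-t^2s^2}\leq t^2.
\]
By Jensen's inequality,
\begin{align*}
(t+s)^p\|Tx\|_p^p&\leq(t^2|x_1|+s|x_2|)^p+(t|x_1|+s|x_2|)^p\\
&\leq(t^2+s)^{p-1}\bigl(t^2|x_1|^p+s|x_2|^p\bigr)+(t+s)^{p-1}\bigl(t|x_1|^p+s|x_2|^p\bigr).
\end{align*}
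The coefficient of $|x_1|^p$ is at most $(t+s)^p$ by \eqref{eq:ts}. That of $|x_2|^p$ is at most $2s(t+s)^{p-1}\leq(t+s)^p$. Hence $\|T\|\leq1$.
\end{proof}

Next, we split one coordinate of the plane into two halves. This leaves room for a perturbation which vanishes at all the maximizing states.

\begin{proposition}\label{prop:three}
$n(\ell_p^{(3)})<M_p$.
\end{proposition}

\begin{proof}
Let $\mu$ be the measure on $\{0,1,2\}$ with masses $1,\frac12,\frac12$, so that $L_p(\mu)$ is isometric to $\ell_p^{(3)}$. Take $t$ from Lemma~\ref{lem:t} and put
\[
\theta=\frac{t^{2-p}-t^{p-2}}{t^{-p}-t^p}.
\]
Then $0<\theta<1$, because $\lambda\mapsto t^{-\lambda}-t^\lambda$ is strictly increasing. For $x=(x_0,x_1,x_2)$, define
\[
Tx=\Bigl(\frac{x_1+x_2}2,\,-x_0,\,-x_0\Bigr),\qquad
Rx=\bigl(0,\ \theta x_1+x_2,\ -x_1-\theta x_2\bigr).
\]
Clearly $\|T\|=1$. The function $g=(0,1,1)$ has norm one in $L_q(\mu)$, and
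\[
T^*g=(-1,0,0),\qquad R^*g=(1-\theta)(0,-1,1).
\]
By Proposition~\ref{prop:perturbation}, it remains to show that $v(T)=M_p$ and that $R$ is negligible for $T$.

We have $\inner{Tx,x^\#}=\frac12\Phi(x_0,x_1)+\frac12\Phi(x_0,x_2)$. Hence, for $\sigma=\pm1$,
\begin{equation}\label{eq:defect}
M_p\|x\|_p^p-\sigma\inner{Tx,x^\#}=\tfrac12D(x_0,\sigma x_1)+\tfrac12D(x_0,\sigma x_2).
\end{equation}
By Lemma~\ref{lem:t}, it follows that $v(T)=M_p$, and that this value is attained exactly at the norm-one multiples of the vectors
\begin{equation}\label{eq:maximizers}
(1,\sigma z_1,\sigma z_2),\qquad\sigma=\pm1,\quad z_1,z_2\in\{t,-1/t\}.
\end{equation}
On the other hand,
\[
2\inner{Rx,x^\#}=\Psi(x_1,x_2):=\theta\bigl(|x_1|^p-|x_2|^p\bigr)+\Phi(x_1,x_2).
\]
We have $\Psi(-a,-b)=\Psi(a,b)=-\Psi(b,a)$, and the choice of $\theta$ gives
\[
\Psi(t,-1/t)=\theta(t^p-t^{-p})+t^{2-p}-t^{p-2}=0.
\]
So $\inner{Rx,x^\#}$ vanishes at all the vectors in \eqref{eq:maximizers}.

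By compactness of the unit sphere, we only need to check \eqref{eq:negligible} near each maximizing vector. Neither side of that inequality changes if we change the sign of $x_0$, or of both $x_1$ and $x_2$. Thus it is enough to consider the normalizations of the vectors $x=(1,y_1,y_2)$, where $y=(y_1,y_2)$ is close to some $z\in\{t,-1/t\}^2$. For such vectors $\inner{Tx,x^\#}>0$, and \eqref{eq:defect} and Lemma~\ref{lem:t} provide $c>0$ with
\[
M_p\|x\|_p^p-|\inner{Tx,x^\#}|=\tfrac12d(y_1)+\tfrac12d(y_2)\geq c\,\|y-z\|_2^2.
\]
Also $|\inner{Rx,x^\#}|=O(\|y-z\|_2)$, since $\Psi$ is smooth near $z$ and vanishes at $z$. As $\|x\|_p$ stays bounded and bounded away from zero, \eqref{eq:negligible} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $p>2$, combine Propositions \ref{prop:plane} and \ref{prop:three}. The case $p<2$ follows by duality.
\end{proof}

\section{Complex $L_p$ spaces}\label{sec:complex}

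From here on all spaces are complex. We compute the first-order behaviour of $n(\ell_p)$ at $p=2$ and show that no finite dimension reproduces it.

\begin{theorem}\label{thm:complex}
As $p\to2$,
\[
n(\ell_p)=\frac12-\frac{|p-2|}{8\e}+o(|p-2|).
\]
Moreover, for every $m\in\N$ there is $\delta_m>0$ such that $n(\ell_p)<n(\ell_p^{(m)})$ whenever $0<|p-2|<\delta_m$.
\end{theorem}

In particular, $p\mapsto n(\ell_p)$ has a strict local maximum at $p=2$, where the proposed value $\kappa_p$ has its minimum. The proof consists of three propositions. The first is a lower bound which is valid for all $p>2$. Put
\[
c_p=1+\max_{0\leq r\leq1}(r^2-r^p)=1+\Bigl(1-\frac2p\Bigr)\Bigl(\frac2p\Bigr)^{2/(p-2)},
\qquad\beta_p=\kappa_p\,c_p^{-1/q}.
\]

\begin{proposition}\label{prop:lower}
Let $2<p<\infty$. Every nonzero space $L_p(\mu)$ satisfies $n(L_p(\mu))\geq\beta_p$.
\end{proposition}

For example, $n(L_4(\mu))\geq\frac14(12/5)^{3/4}>0.48$. For $p=2$ the corresponding bound $1/2$ comes from polarization, that is, from averaging over the vectors $f+z\bar g$ with $z$ in the unit circle $\T$. We replace these affine discs with the ones given by the next lemma. The functions in it are classical. They solve extremal problems in $H^p$ \cite{MR}, and they occur as coordinates of complex geodesics of the ball of $\ell_p$ \cite{P,DT}. The relation between $F$ and $G$ is the one defining the stationary discs of L.~Lempert \cite{L}.

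Integrals over $\T$ are taken with respect to normalized arc length, and powers and logarithms are principal ones. Given $p>2$ and $a,b\in\C$, we define $w\in\C$, a number $\alpha$ with $|\alpha|\leq1$, and two functions $F,G$ in the disc algebra. Write $\eta=1-2/p$ and $E(z)=1+\bar\alpha z$.
\begin{enumerate}
\item[(I)] If $|b|\leq|a|^{p-1}$, take $w=a$ and $\alpha=b/a^\#$ (with $\alpha=0$ if $a=0$), and put
\[
F=wE^{1-\eta},\qquad G=w^\#(z+\alpha)E^{\eta}.
\]
\item[(II)] If $|b|>|a|^{p-1}$, take $w$ with $w^\#=b$ and $\alpha=a/w$, so that $|\alpha|<1$, and put
\[
F=w(z+\alpha)E^{-\eta},\qquad G=w^\#E^{1+\eta}.
\]
\end{enumerate}

\begin{lemma}\label{lem:discs}
We have $F(0)=a$ and $G(0)=b$. On $\T$ we have $|F|^p=|w|^p|E|^2$ and $G(z)=zF(z)^\#$. The number $\Delta(a,b)=|a|^p+c_p|b|^q-\int_\T|F|^p$ is nonnegative. More precisely,
\begin{align*}
\Delta(a,b)&\geq(c_p-1)|b|^q&&\text{in case (I)},\\
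\Delta(a,b)&=\bigl(c_p-1-|\alpha|^2+|\alpha|^p\bigr)|b|^q&&\text{in case (II)}.
\end{align*}
\end{lemma}

\begin{proof}
The values at zero are clear. On $\T$ we have $|z+\alpha|=|E|$ and $(z+\alpha)E=z|E|^2$. In both cases, this gives $|F|=|w||E|^{2/p}$, $|G|=|F|^{p-1}$ and $FG=z|F|^p$. Hence $G=zF^\#$ and $\int_\T|F|^p=|w|^p(1+|\alpha|^2)$. In case (I), use that $|a|^p=|w|^p$ and $|b|^q=|w|^p|\alpha|^q\geq|w|^p|\alpha|^2$. In case (II), use that $|b|^q=|w|^p$ and $|a|^p=|w|^p|\alpha|^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By \eqref{eq:reduction}, it is enough to consider a norm-one operator $T$ on $\ell_p^{(m)}$. Choose $f,g\in\C^m$ with
\begin{equation}\label{eq:fg}
\|f\|_p^p=\frac1p,\qquad c_p\|g\|_q^q=\frac1q,\qquad\inner{Tf,g}=\|f\|_p\|g\|_q=\beta_p.
\end{equation}
Let $F_j,G_j$ be the functions associated with the pair $(f_j,g_j)$, and let $F=(F_j)_{j=1}^m$ and $G=(G_j)_{j=1}^m$. Put
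\[
H(z)=\inner{TF(z),G(z)}\quad(|z|\leq1),\qquad P(z)=\|F(z)\|_p^p\quad(z\in\T).
\]
The function $H$ belongs to the disc algebra and $H(0)=\beta_p$. On $\T$ we have $H=z\inner{TF,F^\#}$, so $|H|\leq v(T)P$. Therefore
\begin{equation}\label{eq:chain}
\beta_p=\int_\T\re H\leq v(T)\int_\T P=v(T)\Bigl(1-\sum_{j=1}^m\Delta(f_j,g_j)\Bigr)\leq v(T),
\end{equation}
as required.
\end{proof}

In what follows $p=2+\eps$ with $\eps\downarrow0$, and $0\log0=0$. The quotient $(r^2-r^p)/\eps$ converges uniformly on $[0,1]$ to $-r^2\log r$. This function has maximum $1/(2\e)$, attained only at $r=\e^{-1/2}$. Since $\kappa_p=\frac12+O(\eps^2)$, we get
\begin{equation}\label{eq:beta}
c_p=1+\frac{\eps}{2\e}+o(\eps),\qquad\beta_p=\frac12-\frac{\eps}{8\e}+o(\eps).
\end{equation}

For the upper bound we use rank-one operators and localize their maximizing states once more. This time it is the exponent that is perturbed.

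\begin{proposition}\label{prop:upper}
For every integer $N\geq2$,
\[
\limsup_{p\downarrow2}\frac{n(\ell_p^{(N+1)})-\frac12}{p-2}\leq-\frac1{8\e}+\frac{\e^{-N/2}}{4N}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\e^{-1/2}$. Let $\mu$ give mass $1-\rho^2$ to the point $0$ and mass $1/N$ to each $N$th root of unity $\omega$. Then $L_p(\mu)$ is isometric to $\ell_p^{(N+1)}$. The functions given by
\[
f(0)=1,\quad f(\omega)=\rho\omega,\qquad u(0)=0,\quad u(\omega)=1
\]
are orthonormal in $L_2(\mu)$. The operator $Tx=\inner{x,\bar f}u$ on $L_p(\mu)$ satisfies
\begin{equation}\label{eq:normT}
\|T\|=\|f\|_q=(1-\rho^2+\rho^q)^{1/q}=1+\frac{\eps}{4\e}+O(\eps^2).
\end{equation}
Its numerical radius is the maximum of
\[
Q_p(x)=\frac{|\inner{x,\bar f}|\,|\inner{u,x^\#}|}{\|x\|_p^p}
\]
over the compact set $\Sigma=\{x:\|x\|_2^2=2\}$. By Bessel's inequality, $Q_2\leq1/2$ on $\Sigma$, with equality exactly on $Z=\{\lambda(u+\zeta f):\lambda,\zeta\in\T\}$.

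Uniformly on $\Sigma$ we have $x^\#=\bar x+\eps\bar x\log|x|+O(\eps^2)$. In particular $Q_p\to Q_2$ uniformly, so the points where $Q_p$ is maximal approach $Z$. On the neighbourhood of $Z$ in $\Sigma$ where $|\inner{u,\bar x}|\geq1/2$, we have uniformly
\[
Q_p(x)=Q_2(x)\bigl(1+\eps B(x)\bigr)+O(\eps^2),
\]
where $B$ is the continuous function
\[
B(x)=\re\frac{\inner{u,\bar x\log|x|}}{\inner{u,\bar x}}-\frac12\int|x|^2\log|x|\,d\mu.
\]
It follows that $v(T)\leq\frac12(1+\eps\max_ZB)+o(\eps)$.

Let $x=\lambda(u+\zeta f)\in Z$. Since $|x(0)|=1$ and $\re(1+c)-\frac12|1+c|^2=\frac12(1-|c|^2)$ for every $c\in\C$, we obtain
\[
B(x)=\frac{1-\rho^2}{2N}\sum_{\omega^N=1}\log|1+\rho\zeta\omega|
=\frac{1-\rho^2}{2N}\log\bigl|1-(-\rho\zeta)^N\bigr|\leq\frac{\rho^N}{2N}.
\]
Thus $v(T)\leq\frac12+\frac{\rho^N}{4N}\eps+o(\eps)$. Dividing by \eqref{eq:normT} gives the result.
\end{proof}

The last step is to examine when the inequalities in \eqref{eq:chain} can be sharp to first order.

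\begin{proposition}\label{prop:strict}
For every $m\in\N$,
\[
\liminf_{p\downarrow2}\frac{n(\ell_p^{(m)})-\frac12}{p-2}>-\frac1{8\e}.
\]
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:lower} and \eqref{eq:beta}, along some sequence $p\downarrow2$ there are norm-one operators $T$ on $\ell_p^{(m)}$ with $v(T)=\beta_p+o(\eps)$. For each of them take $f,g,F,G,H,P$ as in the proof of Proposition~\ref{prop:lower}, and let $\alpha_j$ be the parameter associated with $(f_j,g_j)$. We suppress the dependence of these objects on $p$. After passing to a subsequence, each coordinate $j$ falls always in case (I) or always in case (II), and
\[
T\to S,\qquad f\to a,\qquad g\to b,\qquad\alpha_j\to\gamma_j\quad(1\leq j\leq m).
\]
Passing to the limit, we see that the numerical radius of $S$ on $\ell_2^{(m)}$ is at most $1/2$. By \eqref{eq:fg}, we also have $\|a\|_2^2=\|b\|_2^2=\inner{Sa,b}=1/2$. Finally, \eqref{eq:chain} gives
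\begin{equation}\label{eq:tight}
\sum_{j=1}^m\Delta(f_j,g_j)=o(\eps)\qquad\text{and}\qquad\int_\T\bigl(v(T)P-\re H\bigr)=o(\eps).
\end{equation}

\emph{Claim 1.} If $b_j\neq0$, then $|\gamma_j|^2=1/\e$ and $|a_j|^2=|b_j|^2/\e$. If $b_j=0$, then $a_j=0$ or $\gamma_j=0$.

Let $b_j\neq0$. Since $\Delta(f_j,g_j)=o(\eps)$, Lemma~\ref{lem:discs} and \eqref{eq:beta} exclude case (I). In case (II) they give $-|\gamma_j|^2\log|\gamma_j|=1/(2\e)$, so $|\gamma_j|^2=1/\e$. Also $|f_j|=|\alpha_j||g_j|^{q-1}$, whence $|a_j|=|\gamma_j||b_j|$. If instead $b_j=0$ and $a_j\neq0$, then we are in case (I), and $\alpha_j=g_j/f_j^\#\to0$.

\emph{Claim 2.} $Sa=\bar b$, $S\bar b=0$, $S^*b=\bar a$ and $S^*\bar a=0$, where $S^*$ is the transpose of $S$.

Let $S^\dagger$ be the Hilbert space adjoint of $S$. For $z\in\T$, the operator $A_z=I-zS-\bar zS^\dagger$ is positive, because $v(S)\leq1/2$. Put $x_z=a+z\bar b$. Then
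\[
\int_\T\inner{A_zx_z,\overline{x_z}}=\|a\|_2^2+\|b\|_2^2-2\re\inner{Sa,b}=0.
\]
So $A_zx_z=0$ for all $z\in\T$, that is,
\[
a+z\bar b=\bar zS^\dagger a+S^\dagger\bar b+zSa+z^2S\bar b.
\]
Comparing coefficients, and conjugating the two identities which involve $S^\dagger$, proves the claim.

\emph{Claim 3.} $\sum_{j=1}^m\bigl(|b_j|^2-|a_j|^2\bigr)\bar\gamma_j^{\,k}=0$ for every integer $k\geq3$.

By Lemma~\ref{lem:discs}, $P$ is a trigonometric polynomial of degree at most one. Hence, for $k\geq2$, the $k$th Fourier coefficient of the nonnegative function $v(T)P-\re H$ is $-\widehat H(k)/2$. By \eqref{eq:tight}, we get $\widehat H(k)=o(\eps)$. Since $\eta=\eps/p$, this means that $\widehat H(k)/\eta\to0$.

Put $L_j(z)=\log(1+\bar\alpha_jz)$. In both cases (I) and (II) we can write $F_j=F_j^0\exp(-\eta L_j)$ and $G_j=G_j^0\exp(\eta L_j)$ on the open disc, where $F_j^0$ and $G_j^0$ are polynomials of degree at most one, and
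\[
F_j^0(z)\to a_j+z\bar b_j,\qquad G_j^0(z)\to b_j+z\bar a_j.
\]
Uniformly for $|z|\leq1/2$,
\[
H=\sum_{i,j}T_{ij}F_j^0G_i^0+\eta\sum_{i,j}T_{ij}F_j^0G_i^0\,(L_i-L_j)+O(\eta^2).
\]
The first sum is a polynomial of degree at most two. Consequently, the limit of the second sum has all its Taylor coefficients of order $k\geq3$ equal to zero. Writing $\Lambda_j(z)=\log(1+\bar\gamma_jz)$ and using Claim~2, we find that this limit is
\begin{align*}
\sum_{i,j}S_{ij}(a_j+z\bar b_j)(b_i+z\bar a_i)(\Lambda_i-\Lambda_j)
&=\sum_i\bar b_i(b_i+z\bar a_i)\Lambda_i-\sum_j\bar a_j(a_j+z\bar b_j)\Lambda_j\\
&=\sum_j\bigl(|b_j|^2-|a_j|^2\bigr)\Lambda_j.
\end{align*}
Expanding the logarithms proves the claim.

Let $J=\{j:b_j\neq0\}$, which is not empty. Claims 1 and 3 give
\[
\sum_{j\in J}|b_j|^2\,\bar\gamma_j^{\,k}=0\qquad(k\geq3),
\]
where $\gamma_j\neq0$ for all $j\in J$. Grouping equal values of $\gamma_j$, we obtain a linear relation, with positive coefficients, between finitely many geometric sequences with distinct nonzero ratios. This contradicts the invertibility of Vandermonde matrices.
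\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Proposition~\ref{prop:lower} and \eqref{eq:reduction}, we have $\beta_p\leq n(\ell_p)\leq n(\ell_p^{(N+1)})$ for all $p>2$ and all $N$. Using \eqref{eq:beta} and Proposition~\ref{prop:upper}, and letting $N\to\infty$, we get
\[
\lim_{p\downarrow2}\frac{n(\ell_p)-\frac12}{p-2}=-\frac1{8\e}.
\]
For fixed $m$, Proposition~\ref{prop:strict} now shows that $n(\ell_p)<n(\ell_p^{(m)})$ for all $p>2$ close enough to $2$. Both assertions pass to $p<2$ by duality, since $q-2=(2-p)/(p-1)$.
\end{proof}

We do not know whether the complex spaces satisfy $n(\ell_p)<n(\ell_p^{(2)})$ for every $p\neq2$. Nor do we know, over either field, whether the infimum in \eqref{eq:reduction} can be attained for some fixed $p\neq2$.

\end{document}
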